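\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dT}{{\Delta T}}
\newcommand{\Xm}{X_h^{-1/2}}
\newcommand{\Xp}{X_h^{1/2}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}_h}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\mo}{\mathsf{m}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\spp}{\mathsf{p}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
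\newtheorem{assumption}{Assumption}

\begin{document}
\title{Multirate implicit/explicit BEM/FEM coupling for acoustic waves: optimal convergence up to the sharp CFL limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scattering of acoustic waves by a bounded inhomogeneity, discretized by finite elements and leapfrog in the interior and by boundary elements and convolution quadrature on the boundary. We extend a scheme of Banjai so that the boundary densities are polynomials of degree $q$ in time on blocks containing any number of leapfrog steps. Blocks of one step give the original scheme. We prove stability, uniformly in the final time and in the blocks, whenever $\dt^2\lambda_h\le4$, where $\lambda_h$ is the largest eigenvalue of the interior discretization. For the original scheme every larger step gives exponential growth. With elements of degree $r$ and blocks of length at most $\dT$, the $L^2$ error and the energy distance to a stationary BEM/FEM projection are $O(h^{r+1}+\dt^2+\dT^{q+1})$, also on non-convex polytopes. For linear elements this raises the known order $3/2$ to $2$. We show that $3/2$ is sharp for the projection used previously.
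\end{abstract}

\section{Introduction}

A wave that meets a bounded inhomogeneity can be computed by finite elements inside the inhomogeneity and by time-domain boundary integral equations on its boundary. Banjai \cite{Ban} combines leapfrog for the second order wave equation with multistep convolution quadrature (CQ) \cite{Lub}, and proves stability and convergence. His theorem has three limitations. The CFL condition forces $\dt^2\lambda_h<2$, although the experiments are run at $\dt^2\lambda_h=4$. The expensive boundary equations must be advanced with the same small step as the interior. Finally, for linear elements the predicted order is $3/2$, although order $2$ is observed. We address all three.

We let the boundary densities be polynomials of degree $q$ on arbitrary blocks of time steps, of length at most $\dT$. The part of the interior trace that these polynomials cannot see is absorbed by a local term. For blocks of one step this term vanishes and the scheme is exactly that of \cite{Ban}. Our results are as follows.
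\begin{itemize}
\item The scheme is stable if $\dt^2\lambda_h\le4$, equality included. The constant does not depend on the final time, the spaces or the blocks (Theorem~\ref{thm:stab}). For the original scheme the bound $4$ is sharp on every mesh (Theorem~\ref{thm:unstab}).
\item Under the same condition, the $L^2$ error and the energy distance to a stationary BEM/FEM projection are
\[
O(h^{r+1}+\dt^2+\dT^{q+1}),
\]
whatever the ratio $\dT/\dt$ (Theorems~\ref{thm:conv} and~\ref{thm:rate}). The exponent $q+1$ is optimal. Second order accuracy over $N$ leapfrog steps therefore needs only $O(N^{2/(q+1)})$ boundary steps.
\item The distance to the interior elliptic projection, which is the quantity bounded in \cite{Ban}, is in general no smaller than $h^{3/2}$ (Proposition~\ref{prop:lower}). On regular polygons inscribed in a disc, the coupling preserves second order supercloseness to the interpolant (Proposition~\ref{prop:disc}).
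\end{itemize}

Besides \cite{Ban}, the closest work is that of Abboud, Joly, Rodr\'iguez and Terrasse \cite{AJRT}. They allow a smaller step in the interior than in a space-time Galerkin method on the boundary, prove an energy identity, reduce aliasing by post-processing, and compute the convergence rate numerically. Conservative couplings of different time grids are known to lose order \cite{JR}. Interface fluxes that are polynomials on coupling windows appear in \cite{CS}. We know of no earlier error bound for a time-domain BEM/FEM coupling that is uniform in the step ratio. Single-rate couplings are analysed in \cite{BLS} for the first order system and in \cite{HS} for implicit time-stepping; see \cite{DD} for a related wave--heat scheme.

Several of our tools are borrowed. Reading Galerkin boundary equations as a problem on $\R^d\setminus\Gamma$ is due to Laliena and Sayas \cite{LS}. Herglotz's theorem was applied to CQ in \cite{BLS}. Estimates for leapfrog alone up to the critical step are given in \cite{CI}. Comparison with an elliptic projection is classical \cite{Bak}, and duality arguments for the stationary coupling can be found in \cite{MPW}. The main new step is the control of the energy \emph{inside} a block, where no energy identity is available.

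Sections~2 and~3 state the problem and recall the boundary operators. Section~4 introduces the time-discretization on the boundary. Section~5 contains the scheme and its analysis, and Section~6 comments on implementation. In Section~7 we derive convergence rates and compare them with the experiments of \cite{Ban}.

\section{Statement of the problem}

Let $\Omega\subset\R^d$, $d=2,3$, be a finite union of bounded Lipschitz domains with disjoint closures. Let $\Omega^+=\R^d\setminus\overline\Omega$ and $\Gamma=\partial\Omega$, with outer normal $\nu$. The wave speed $c$ and the symmetric matrix $\kappa$ are measurable, bounded and uniformly positive. We write $\gamma$ and $\gamma^+$ for the interior and exterior traces, and $\jump{z}=\gamma^+z-\gamma z$. The interior field $u$ and the scattered field $u^+$ satisfy
\begin{equation}\label{eq:strong}
\begin{aligned}
c^{-2}\partial_t^2u-\div(\kappa\nabla u)&=f\ \text{ in }\Omega,&\qquad \partial_t^2u^+-\Delta u^+&=0\ \text{ in }\Omega^+,\\
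\gamma u-\gamma^+u^+&=\beta_0,& \nu\cdot\kappa\nabla u-\partial_\nu^+u^+&=\beta_1 .
\end{aligned}
\end{equation}
Here $\beta_0,\beta_1$ are the traces of the incident wave, $u(0)$ and $\partial_tu(0)$ are given, and $u^+(0)=\partial_tu^+(0)=0$.

The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^d)$, and $(\cdot,\cdot)_1$ and $\|\cdot\|_1$ to $H^1(\R^d\setminus\Gamma)$. A further subscript indicates another domain. The duality on $\Gamma$ is $\dual\cdot\cdot$, and $\|\cdot\|_{\pm1/2}$ are the norms of $H^{\pm1/2}(\Gamma)$. We put
\[
(u,v)_c=(c^{-2}u,v)_\Omega,\quad a(u,v)=(\kappa\nabla u,\nabla v)_\Omega,\quad a_1(u,v)=a(u,v)+(u,v)_\Omega .
\]
Let $w$ be $u^+$ extended by zero and let $\varphi=-\partial_\nu^+u^+$. The triple $\ub=(u,w,\varphi)$ takes values in
\[
\HH=H^1(\Omega)\times H^1(\R^d\setminus\Gamma)\times H^{-1/2}(\Gamma).
\]
For all $v\in H^1(\Omega)$ and $z\in H^1(\R^d\setminus\Gamma)$ it satisfies
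\begin{equation}\label{eq:weak}
\begin{aligned}
(\partial_t^2u,v)_c+a(u,v)+\dual{\varphi}{\gamma v}&=\ell(t;v):=(f,v)_\Omega+\dual{\beta_1}{\gamma v},\\
(\partial_t^2w,z)+(\nabla w,\nabla z)&=\dual{\varphi}{\gamma^+z},\qquad \gamma u-\gamma^+w=\beta_0 .
\end{aligned}
\end{equation}
We also write $\LL=L^2(\Omega)\times L^2(\R^d)$ and $C^j(X)=C^j([0,T];X)$.

\section{Boundary integral operators}

For $\Re s>0$ let $\mathcal S(s)$ and $\mathcal D(s)$ be the single and double layer potentials of $s^2-\Delta$. Let $V,K,K^t,W$ be the associated boundary operators, with the signs of \cite{Ban}, and set
\[
\widehat B(s)=\begin{pmatrix}sV(s)&\frac12+K(s)\\-\frac12-K^t(s)&s^{-1}W(s)\end{pmatrix}.
\]
All these operators are analytic in $s$; see \cite{Say}. By \cite{BLS}, for each such $s$ the real part of $\widehat B(s)$ is coercive on $H^{-1/2}(\Gamma)\times H^{1/2}(\Gamma)$. The potential $z=\mathcal S(s)\varphi+s^{-1}\mathcal D(s)\psi$ satisfies
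\begin{equation}\label{eq:jumps}
s\jump z=\psi,\qquad\jump{\partial_\nu z}=-\varphi,\qquad
\widehat B(s)\begin{pmatrix}\varphi\\\psi\end{pmatrix}=\begin{pmatrix}s\gamma^+z\\-\partial_\nu^-z\end{pmatrix}.
\end{equation}
By Green's formula, for every $z'\in H^1(\R^d\setminus\Gamma)$,
\begin{equation}\label{eq:green}
s^2(z,z')+(\nabla z,\nabla z')=\dual\varphi{\gamma^+z'}-\dual{\partial_\nu^-z}{\jump{z'}}.
\end{equation}

\section{Time-discretization of the boundary operators}

Let $t_n=n\dt$ and $T=t_{N+1}$. Unless stated otherwise, sequences are indexed by $1\le n\le N$, and a function of time is identified with the sequence of its values. A power series in $\zeta$ acts on sequences by causal convolution. We use the same class of second order methods as \cite{Ban}.

\begin{assumption}\label{ass:delta}
The generating function $\delta$ has real coefficients, $\Re\delta(\zeta)>0$ for $|\zeta|<1$, and $\delta(e^{-z})=z+O(z^3)$. Either $\delta$ is analytic on the closed unit disc, or it is the trapezoidal rule $2(1-\zeta)/(1+\zeta)$.
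\end{assumption}

Let $\I$ be convolution with $\dt/\delta(\zeta)$, and let $\I_0$ be the same operator for the trapezoidal rule, so that $(\I_0x)_n=\dt\sum_{i<n}x_i+\frac\dt2x_n$.

Fix $q\ge1$. Partition $\{1,\dots,N\}$ in any way into intervals $J$, called \emph{blocks}, and put $\dT=\dt\max|J|$. We assume $\dT\le1$. Let $\mathcal P\subset\R^N$ consist of the sequences that are polynomials in $n$ of degree at most $q$ on each block. Let $\Pi$ be the orthogonal projection onto $\mathcal P$, and let $\mathcal P(X)=\mathcal P\otimes X$. We define
\[
\J=\Pi\I|_{\mathcal P},\qquad\partial_\Pi=\J^{-1},\qquad
F(\partial_\Pi)=\frac1{2\pi\mathrm i}\oint(s-\partial_\Pi)^{-1}\otimes F(s)\,ds
\]
for operator-valued $F$ analytic in $\Re s>0$. The contour surrounds the spectrum of $\partial_\Pi$, which lies in this half-plane by Lemma~\ref{lem:spec}. The map $F\mapsto F(\partial_\Pi)$ respects products, and $F(\partial_\Pi)$ is block lower triangular. If all blocks have one step, then $\Pi=I$ and $F(\partial_\Pi)$ is the usual CQ. Whenever $\Pi=I$ we take such blocks and $q=1$.

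In Sections~4 and~5, $C$ depends only on $\Omega$, on the bounds for $c$ and $\kappa$, and on $\delta$ and $q$.

On a block $J=\{l+1,\dots,l+m\}$ define weights and moments by
\[
\theta_0=1,\quad\theta_{j+1}(i)=\frac1m\Big(\frac{\theta_j(i)}2+\sum_{i<n\le l+m}\theta_j(n)\Big),\quad
\mo_j(x)=\frac1m\sum_{n\in J}\theta_j(n)x_n .
\]

\begin{lemma}\label{lem:block}
For $j\le q$ we have $\mo_j(\Pi x)=\mo_j(x)$. For all $j$ and in any seminorm,
\begin{gather}
\|\mo_j(x)\|\le\frac1m\max_{i\in J}\Big\|\sum_{n=l+1}^ix_n\Big\|\le\max_J\|x_n\|,\label{eq:abel}\\
\max_J\|(\Pi x)_n\|+\sum_{n,n+1\in J}\|(\Pi x)_{n+1}-(\Pi x)_n\|\le C\max_{j\le q}\|\mo_j(x)\|.\label{eq:equiv}
\end{gather}
If $X_n-X_{n-1}=\dt\,x_n$ for $n\in J$, then
\begin{equation}\label{eq:shift}
\mo_j\big(\tfrac12(X_n+X_{n-1})\big)=\mo_j(1)X_l+m\dt\,\mo_{j+1}(x).
\end{equation}
\end{lemma}
\begin{proof}
By induction, $\theta_j$ is given by a polynomial of exact degree $j$, and on $J$ it is non-increasing with values in $[0,1]$. This gives the first claim and, by summation by parts, \eqref{eq:abel}. The $\theta_j$ with $j\le\min(q,m-1)$ form a basis of $\mathcal P$ on $J$. As $m\to\infty$, their Gram matrices $(\mo_i(\theta_j))$ converge to that of the functions $(1-t)^j/j!$ on $[0,1]$. The inverses are therefore bounded uniformly in $m$, which gives \eqref{eq:equiv}. Exchanging the order of summation gives \eqref{eq:shift}.
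\end{proof}

In particular $\Pi$ is bounded in the maximum norm, and Taylor's formula gives
\begin{equation}\label{eq:approx}
\max_n\|((I-\Pi)x)_n\|\le C\dT^{q+1}\|x\|_{C^{q+1}} .
\end{equation}

By Herglotz's theorem, $1/\delta(\zeta)=\int\frac{\xi+\zeta}{\xi-\zeta}\,d\alpha(\xi)$ for a finite positive measure $\alpha$ on the unit circle. Comparing coefficients, we find for sequences in a real Hilbert space that
\begin{equation}\label{eq:herglotz}
\E_k(x):=\dt\sum_{n\le k}(x_n,(\I x)_n)=\dt^2\int\Big\|\sum_{n\le k}\xi^nx_n\Big\|^2d\alpha(\xi)\ge0 .
\end{equation}
Let $\mathcal Z$ be the set of zeros of $\delta$ on the circle. These zeros are simple, each is an atom of $\alpha$, and $\alpha(\{1\})=\frac12$. If $\delta$ is analytic on the closed disc, then $\Re\delta$ is real analytic on the circle and has positive mean. It thus has finitely many zeros there, each of finite order. Since the absolutely continuous part of $\alpha$ has density $\Re\delta/(2\pi|\delta|^2)$, in this case
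\begin{equation}\label{eq:density}
d\alpha\ge C^{-1}|\Xi(\xi)|^2\,|d\xi|\quad\text{for some monic polynomial }\Xi .
\end{equation}

\begin{lemma}\label{lem:spec}
All eigenvalues of $\J$ have positive real part.
\end{lemma}
\begin{proof}
Let $x$ be an eigenvector of a diagonal block of $\J$, with eigenvalue $\lambda$. If \eqref{eq:density} holds, then \eqref{eq:herglotz} gives $\Re\lambda>0$. For the trapezoidal rule it gives $\Re\lambda\ge0$, with equality only if $\mo_0(x)=0$. By \eqref{eq:shift}, $\lambda\mo_j(x)=m\dt\,\mo_{j+1}(x)$ for $j\le q$. Equality would therefore force all these moments to vanish, and so $x=0$.
\end{proof}

We measure defects in the norm
\[
|\rho|_*=\sum_{n\le N}\|(\varpi\rho)_n\|,\qquad\varpi(\zeta)=\prod_{\xi\in\mathcal Z}(1-\zeta/\xi).
\]
For BDF2 and the trapezoidal rule, $\varpi=1-\zeta$ and this is the total variation. In all cases $1-\zeta$ divides $\varpi$, the coefficients of $1/\varpi$ are bounded, and $\varpi/\delta$ is analytic on the closed disc. Hence
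\begin{equation}\label{eq:star}
\max_n\|x_n\|\le C|x|_*,\quad |x|_*\le C\|x_1\|+C\sum_n\|x_{n+1}-x_n\|,\quad|\I x|_*\le C\dt\sum_n\|x_n\|.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\M=\max_k\E_k(x)^{1/2}$. Then for all $k$,
\[
\Big\|\dt\sum_{n\le k}x_n\Big\|^2\le2\E_k(x),\qquad\|(\I x)_k\|\le C\M,\qquad
\Big|\dt\sum_{n\le k}(x_n,\rho_n)\Big|\le C\M|\rho|_* .
\]
For each $\varepsilon>0$ there is $C_\varepsilon$ such that every block $J$, with last index $k$, satisfies
\begin{equation}\label{eq:rest}
\max_J\|(\Pi(\I-\I_0)x)_n\|\le\varepsilon\M+C_\varepsilon\E_k(x)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:herglotz},
\begin{equation}\label{eq:atom}
\dt\Big\|\sum_{n\le k}\xi^nx_n\Big\|\le\alpha(\{\xi\})^{-1/2}\E_k(x)^{1/2},\qquad\xi\in\mathcal Z .
\end{equation}
The case $\xi=1$ is the first claim. Taking differences, such sums over any interval, and in particular $\dt\|x_n\|$, are at most $C\M$.

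Suppose $\varpi g$ is analytic on the closed disc. Then the coefficients $g_j$ of $g$ are a linear combination of the $\xi^{-j}$, $\xi\in\mathcal Z$, plus an exponentially decaying sequence. As $\mathcal Z$ is closed under conjugation,
\begin{equation}\label{eq:adm}
\dt\Big\|\sum_{n\le k}g_{k-n}x_n\Big\|+\dt\Big\|\sum_{n=i}^kg_{n-i}x_n\Big\|\le C_g\M .
\end{equation}
The choice $g=1/\delta$ gives the second claim. The choice $g=1/\varpi$, with $\rho=g(\varpi\rho)$, gives the third.

In \eqref{eq:rest} we may assume that $\delta$ is not the trapezoidal rule. The symbol of $\I-\I_0$ is regular at $\zeta=1$. So \eqref{eq:adm} applies to this symbol divided by $\dt(1-\zeta)$, and bounds the partial sums of $(\I-\I_0)x$ by $C\M$. By Lemma~\ref{lem:block} the left side of \eqref{eq:rest} is at most $C\M/m$. This settles $m\ge C/\varepsilon$.

Now let $m<C/\varepsilon$. By \eqref{eq:density} and Parseval's formula, each coefficient of the polynomial $\dt\,\Xi(\xi)\sum_{n\le k}\xi^nx_n$ is at most $C\E_k(x)^{1/2}$. Reading them off from the top gives $\dt\|x_{k-i}\|\le C_i\E_k(x)^{1/2}$ for each $i$. For $n\in J$, split the convolution $((\I-\I_0)x)_n$ as above. The terms that come from the poles are at most $C_\varepsilon\E_k(x)^{1/2}$, by \eqref{eq:atom} and the last bound. In the exponentially decaying part, use the last bound for the first $L$ terms and $\dt\|x_i\|\le C\M$ for the others, with $L=L(\varepsilon)$ large.
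\end{proof}

\begin{lemma}\label{lem:cons}
If $x\in C^3([0,T];X)$, then
\[
|\I\partial_tx-x|_*\le C\big(\|x(0)\|+\dt\|\partial_tx(0)\|+(1+T)\dt^2\|x\|_{C^3}\big).
\]
\end{lemma}
\begin{proof}
Let $g_j$ and $\varpi_j$ be the coefficients of $\varpi/\delta$ and $\varpi$; both decay exponentially. The $n$th term of $\varpi(\I\partial_tx-x)$ is
\[
\sum_{0\le j<n}\big(\dt\,g_j\partial_tx(t_{n-j})-\varpi_jx(t_{n-j})\big).
\]
Extend $x$ to $t<0$ by its quadratic Taylor polynomial. The sum over all $j\ge0$ annihilates quadratics, because $\varpi(e^{-z})(z/\delta(e^{-z})-1)=O(z^3)$. It is therefore at most $C\dt^3\|x\|_{C^3}$. The terms with $j\ge n$, summed over $n$, are at most $C\sum_{i\le2}\dt^i\|\partial_t^ix(0)\|$.
\end{proof}

\section{Fully discrete system and convergence analysis}

Let $X_h\subset H^1(\Omega)$ and $X_h^{\pm1/2}\subset H^{\pm1/2}(\Gamma)$ be arbitrary finite-dimensional spaces. For a sequence $u_0,\dots,u_{N+1}$ write
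\begin{gather*}
D^+u_n=\frac{u_{n+1}-u_n}\dt,\qquad\bar u_n=\frac{u_{n+1}+u_n}2,\\
Du_n=\frac{u_{n+1}-u_{n-1}}{2\dt},\qquad D^2u_n=\frac{u_{n+1}-2u_n+u_{n-1}}{\dt^2}.
\end{gather*}
If $\Pi\neq I$ we assume $\Xm\subset L^2(\Gamma)$, denote by $Q_h$ the $L^2(\Gamma)$ projection onto $\Xm$, and put
\[
\chi(u)=(I-\Pi)Q_h\gamma Du .
\]
If $\Pi=I$ we put $\chi(u)=0$.

The scheme is: find $u^h_2,\dots,u^h_{N+1}\in X_h$, $\varphi^h\in\mathcal P(\Xm)$ and $\psi^h\in\mathcal P(\Xp)$ such that, for $1\le n\le N$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
(D^2u_n^h,v)_c+a(u_n^h,v)+\dual{\varphi_n^h+\chi(u^h)_n}{\gamma v}&=\ell(t_n;v),\\
\Big\langle\Big(\widehat B(\partial_\Pi)\begin{pmatrix}\varphi^h\\\psi^h\end{pmatrix}\Big)_n,\begin{pmatrix}\mu\\\mu'\end{pmatrix}\Big\rangle&=\dual\mu{(\Pi(\gamma Du^h-\partial_t\beta_0))_n}
\end{aligned}
\end{equation}
for all $v\in X_h$, $\mu\in\Xm$ and $\mu'\in\Xp$. With $R_h$ the $a_1$-orthogonal projection onto $X_h$, the starting values are
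\[
u_0^h=R_hu(0),\qquad u_1^h=R_h\big(u+\dt\,\partial_tu+\tfrac12\dt^2\partial_t^2u\big)(0).
\]
For $\Pi=I$ this is the scheme of \cite{Ban}. Our only step size restriction is
\begin{equation}\label{eq:cfl}
\dt^2\lambda_h\le4,\qquad\lambda_h=\max_{0\ne v\in X_h}\frac{a(v,v)}{(v,v)_c}.
\end{equation}
Under \eqref{eq:cfl}, the form $(v,v')_\dt=(v,v')_c-\frac{\dt^2}4a(v,v')$ is positive semidefinite on $X_h$, with seminorm $\|\cdot\|_\dt$. The leapfrog energy is
\[
E_n=\tfrac12\|D^+u_n\|_\dt^2+\tfrac12a(\bar u_n,\bar u_n).
\]

Following \cite{LS}, we replace the boundary equations by a problem in the space
\[
Z_h=\{z\in H^1(\R^d\setminus\Gamma):\jump z\in\Xp\}\supset H^1(\R^d).
\]
We also need
\[
\VV=\{(v,z)\in X_h\times Z_h:\dual\mu{\gamma v-\gamma^+z}=0\ \text{ for all }\mu\in\Xm\}.
\]
Define the discrete exterior field and its discrete time derivatives by
\[
w^h=\mathcal S(\partial_\Pi)\varphi^h+\J\mathcal D(\partial_\Pi)\psi^h,\qquad p^h=\partial_\Pi w^h,\qquad y^h=\partial_\Pi p^h .
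\]
By \eqref{eq:jumps} and \eqref{eq:green}, $w^h\in\mathcal P(Z_h)$, and the second equation of \eqref{eq:scheme} gives
\begin{equation}\label{eq:vol}
(y^h_n,z)+(\nabla w^h_n,\nabla z)=\dual{\varphi_n^h}{\gamma^+z},\qquad
\dual\mu{\Pi(\gamma Du^h-\partial_t\beta_0)-\gamma^+p^h}=0
\end{equation}
for all $z\in Z_h$ and $\mu\in\Xm$. We prove stability for a perturbation of this system.

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:cfl}. Let $u_0,\dots,u_{N+1}\in X_h$, $\varphi\in\mathcal P(\Xm)$, $w,p\in\mathcal P(Z_h)$ and $y\in\mathcal P(L^2(\R^d))$ satisfy, for $1\le n\le N$,
\begin{subequations}\label{eq:pert}
\begin{align}
(D^2u_n,v)_c+a(u_n,v)+\dual{\varphi_n+\chi(u)_n}{\gamma v}&=(g_n,v)_c+\dual{\eta_n}{\gamma v}&&\forall v\in X_h,\label{eq:pa}\\
(y_n,z)+(\nabla w_n,\nabla z)&=\dual{\varphi_n}{\gamma^+z}&&\forall z\in Z_h,\label{eq:pb}\\
p=\Pi(\I y+\rho),\qquad w&=\Pi(\I p+\sigma),\label{eq:pc}\\
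((\Pi Du)_n,p_n)&\in\VV,\label{eq:pd}
\end{align}
\end{subequations}
where $\eta_n\in\Xm$ and $\Pi\eta=0$. Put
\[
R=\dt\sum_n\|g_n\|_\Omega+\Big(\dt\sum_n\|\eta_n\|_\Gamma^2\Big)^{1/2}+|\rho|_*+|\sigma|_*,
\]
with $\rho$ measured in $L^2(\R^d)$ and $\sigma$ in $H^1(\R^d\setminus\Gamma)$. Then for all $n$,
\begin{align*}
\|D^+u_n\|_\dt+\|Du_n\|_\Omega+\|\nabla\bar u_n\|_\Omega+\|p_n\|+\|\nabla w_n\|&\le C(E_0^{1/2}+R),\\
\|u_n\|_\Omega+\|w_n\|+\|(\J\varphi)_n\|_{-1/2}&\le\|u_0\|_\Omega+\|u_1\|_\Omega+C(1+T)(E_0^{1/2}+R).
\end{align*}
In particular, \eqref{eq:scheme} has a unique solution.
\end{theorem}

\begin{proof}
Write $\chi=\chi(u)$ and define
\[
\mathbf E_k=E_k+\E_k(y)+\E_k(\nabla p)+\dt\sum_{n\le k}\|\chi_n\|_\Gamma^2 .
\]
All four terms are non-negative. Let $M^2$ be the maximum of $\mathbf E_k$ over $0\le k\le N$. Let $M_*^2$ be its maximum over $k=0$ and the last indices of the blocks.

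\emph{Step 1: the interior energy.} We have
\begin{gather}
Du_n=\tfrac12(D^+u_n+D^+u_{n-1})=(\bar u_n-\bar u_{n-1})/\dt,\label{eq:id1}\\
(D^2u_n,v)_c+a(u_n,v)=(D^2u_n,v)_\dt+a\big(\tfrac12(\bar u_n+\bar u_{n-1}),v\big).\label{eq:id2}
\end{gather}
By \eqref{eq:id1},
\begin{equation}\label{eq:centred}
(Du_n,Du_n)_c=\|Du_n\|_\dt^2+\tfrac14a(\bar u_n-\bar u_{n-1},\bar u_n-\bar u_{n-1})\le E_n+E_{n-1}.
\end{equation}
Thus $\|Du_n\|_\Omega\le CM$, even if equality holds in \eqref{eq:cfl}. Testing \eqref{eq:pa} with $\dt Du_n$ gives
\begin{equation}\label{eq:En}
E_n-E_{n-1}=\dt(g_n,Du_n)_c+\dt\dual{\eta_n-\chi_n-\varphi_n}{\gamma Du_n}.
\end{equation}

\emph{Step 2: the ends of the blocks.} Let $k$ be the last index of a block, so that $\Pi$ is self-adjoint for sums over $n\le k$. By \eqref{eq:pd}, \eqref{eq:pb} and \eqref{eq:pc},
\begin{align*}
\dt\sum_{n\le k}\dual{\varphi_n}{\gamma Du_n}&=\dt\sum_{n\le k}\dual{\varphi_n}{\gamma^+p_n}\\
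&=\E_k(y)+\E_k(\nabla p)+\dt\sum_{n\le k}\big((y_n,\rho_n)+(\nabla p_n,\nabla\sigma_n)\big).
\end{align*}
Moreover $\sum_{n\le k}\dual{\eta_n-\chi_n}{\gamma Du_n}=\sum_{n\le k}\dual{\eta_n-\chi_n}{\chi_n}$. Summing \eqref{eq:En} and using Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:ends}
M_*^2\le E_0+CRM .
\end{equation}

In Steps 3 and 4 we prove that
\begin{equation}\label{eq:claim}
M\le CG,\qquad G:=M_*+R+\max_n\big(\|(\Pi(\I-\I_0)y)_n\|+\|(\Pi(\I-\I_0)\nabla p)_n\|\big).
\end{equation}
We may assume $G<M$. Fix a block $J=\{l+1,\dots,l+m\}$ and let $H=m\dt\le1$.

\emph{Step 3: the moments on a block.} For pairs $Z=(v,z)$ and $Z'=(v',z')$ put
\[
\sk(Z,Z')=(v,v')_\dt+(z,z'),\qquad\sa(Z,Z')=a(v,v')+(\nabla z,\nabla z'),
\]
with seminorms $|\cdot|_\sk$ and $|\cdot|_\sa$. The sequences
\[
P_n=\Big(D^+u_n,\ \dt\sum_{i\le n}y_i\Big),\qquad U_n=\Big(\bar u_n,\ \dt\sum_{i\le n}p_i\Big)
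\]
have backward difference quotients $(D^2u,y)$ and $(Du,p)$. By Lemma~\ref{lem:energy}, they satisfy $|P_n|_\sk+|U_n|_\sa\le C\mathbf E_n^{1/2}$. Define
\[
\spp_j=H\mo_j((D^2u,y)),\quad V_j=\mo_j((Du,p)),\quad\su_j=HV_j,\quad A_j=G+|\spp_j|_\sk+|\su_j|_\sa .
\]
By \eqref{eq:abel}, $A_j\le CM$ for all $j$. Since $\spp_0=P_{l+m}-P_l$ and $\su_0=U_{l+m}-U_l$, we have $A_0\le CG$.

Let $j\le q$. By \eqref{eq:pd}, $V_j\in\VV$. By \eqref{eq:shift}, \eqref{eq:id1} and \eqref{eq:pc},
\begin{equation}\label{eq:momA}
|V_j-\spp_{j+1}|_\sk\le CG,\qquad\|\mo_j(\nabla w)-H\mo_{j+1}(\nabla p)\|\le CG .
\end{equation}
Now add \eqref{eq:pa} and \eqref{eq:pb} for $Z=(v,z)\in\VV$, multiply by $\dt\,\theta_j(n)$, and sum over $J$. The terms in $\varphi$ cancel, and $\mo_j(\chi)=\mo_j(\eta)=0$. With \eqref{eq:id2}, \eqref{eq:shift} and \eqref{eq:momA} this gives
\begin{equation}\label{eq:momB}
|\sk(\spp_j,Z)+H\sa(\su_{j+1},Z)|\le CG\big(\|v\|_\Omega+H|Z|_\sa\big).
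\end{equation}
For $Z=V_i$ with $i\le q$, each of $|Z|_\sk$, $\|v\|_\Omega$ and $H|Z|_\sa$ is at most $CM$.

Let $j<q$. Taking $Z=V_{j+1}$ in \eqref{eq:momB} gives $|\su_{j+1}|_\sa^2\le CMA_j$. Taking $Z=V_j$ in \eqref{eq:momB} with index $j+1$ gives
\[
|\sk(\spp_{j+1},V_j)|\le|\sa(\su_{j+2},\su_j)|+CGM\le CMA_j ,
\]
so $|\spp_{j+1}|_\sk^2\le CMA_j$ by \eqref{eq:momA}. Thus $A_{j+1}\le C(MA_j)^{1/2}$. By induction and \eqref{eq:equiv},
\begin{equation}\label{eq:A}
A:=G+H\max_J(\|y_n\|+\|\nabla p_n\|)\le C\max_{j\le q}A_j\le CM(G/M)^{2^{-q}} .
\end{equation}

\emph{Step 4: the energy inside a block.} We show that $\mathbf E_i\le CMA$ for $i\in J$. The last term of $\mathbf E_i$ increases with $i$, so it is at most $G^2$. By Lemma~\ref{lem:energy},
\[
\E_i(y)\le\E_l(y)+CMH\max_J\|y_n\|\le CMA,
\]
and likewise for $\nabla p$. To bound $E_i$, sum \eqref{eq:En} over $l<n\le i$. We have $E_l\le G^2$, and the terms in $g$ contribute at most $CGM$.

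By Lemma~\ref{lem:block}, $\|\Pi Du\|_\Omega+H\|\nabla\Pi Du\|_\Omega\le CM$ on $J$. The trace inequality $\|\gamma v\|_\Gamma^2\le C\|v\|_\Omega\|v\|_{1,\Omega}$ then gives $\dt\sum_J\|\gamma(\Pi Du)_n\|_\Gamma^2\le CM^2$. Since
\[
\dual{\eta_n-\chi_n}{\gamma Du_n}=\dual{\eta_n-\chi_n}{\chi_n+\gamma(\Pi Du)_n},
\]
these terms also contribute at most $CGM$.

For the terms in $\varphi$, let $z_n\in H^1(\R^d)$ be the Stein extension of $\bar u_n-\bar u_l$. This extension is bounded in both $L^2$ and $H^1$. Hence $\|z_n-z_{n-1}\|\le C\dt M$ and $\|z_n\|_1\le CM$. By \eqref{eq:pb},
\[
\dt\sum_{n=l+1}^i\dual{\varphi_n}{\gamma Du_n}=\sum_{n=l+1}^i(y_n,z_n-z_{n-1})+\sum_{n=l+1}^i(\nabla w_n,\nabla(z_n-z_{n-1})).
\]
The first sum is at most $CMA$. By summation by parts and \eqref{eq:equiv}, the second is at most $CM\max_{j\le q}\|\mo_j(\nabla w)\|$, which is at most $CMA$ by \eqref{eq:momA}.

So $\mathbf E_i\le CMA$. Maximizing over $i$ and $J$ and using \eqref{eq:A} gives $M^2\le CM^2(G/M)^{2^{-q}}$, which is \eqref{eq:claim}.

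\emph{Step 5: conclusion.} By \eqref{eq:rest}, $G\le2\varepsilon M+C_\varepsilon(M_*+R)$. For small $\varepsilon$, \eqref{eq:claim} gives $M\le C(M_*+R)$. Then \eqref{eq:ends} gives $M\le C(E_0^{1/2}+R)$. The first estimate of the theorem follows from \eqref{eq:centred}, \eqref{eq:pc} and Lemma~\ref{lem:energy}.

For the second, note that $u_{n+1}=u_{n-1}+2\dt Du_n$. Also, $\I$ has norm at most $CT$ in the maximum norm, because the coefficients of $1/\delta$ are bounded. This bounds $u_n$ and $w_n$. Applying $\J$ to \eqref{eq:pb} with $z\in H^1(\R^d)$ bounds $\J\varphi$.

Finally, \eqref{eq:scheme} is a square linear system. For zero data we obtain $u^h=0$ and $w^h=0$, and then $\varphi^h=\psi^h=0$ by \eqref{eq:jumps}.
\end{proof}

The damping supplied by the exterior does not extend the range \eqref{eq:cfl}. The condition on $\delta$ in the next theorem holds for BDF2 and for the truncated trapezoidal rule of \cite{Ban}, and we count it as satisfied for the trapezoidal rule.

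\begin{theorem}\label{thm:unstab}
Let $\Pi=I$, $\delta(-1)\ne0$ and $\dt^2\lambda_h>4$. Take zero starting values, $\beta_0=\beta_1=0$ and $f(t_n)=0$ for $n\ge2$. Then there is $f(t_1)\in X_h$ for which $\limsup_{n\to\infty}\|u_n^h\|_\Omega^{1/n}>1$.
\end{theorem}
\begin{proof}
For $v\in X_h$ and $\Re s>0$, let $(\varphi,\psi)\in\Xm\times\Xp$ be the Galerkin solution of $\widehat B(s)(\varphi,\psi)^T=(s\gamma v,0)^T$. Put $\Lambda_s(v,v')=\dual\varphi{\gamma v'}$, which is analytic in $s$. For real $s>0$, \eqref{eq:jumps} and \eqref{eq:green} show that $\Lambda_s$ is symmetric and that
\[
\Lambda_s(v,v)=\min\{s^2\|z\|^2+\|\nabla z\|^2:(v,z)\in\VV\}.
\]
The trace $\gamma v$ has extensions in $H^1(\R^d)$ of arbitrarily small $L^2$ norm. Hence $s^{-2}\Lambda_s(v,v)\to0$ as $s\to\infty$.

With $s=\delta(\zeta)/\dt$, the power series $\hat u=\sum_nu_n^h\zeta^n$ satisfies, for all $v\in X_h$,
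\begin{align*}
b_\zeta(\hat u,v)&:=(1-\zeta)^2(\hat u,v)_c+\dt^2\zeta\,a(\hat u,v)+\frac{\dt(1-\zeta^2)}{2s}\Lambda_s(\hat u,v)\\
&\phantom{:}=\dt^2\zeta^2(f(t_1),v)_\Omega .
\end{align*}
The form $b_\zeta$ is symmetric for $-1<\zeta\le0$ and positive definite at $\zeta=0$. As $\zeta\to-1$ its last term tends to zero. Indeed, either $s$ has a positive limit, or $s$ is of exact order $(1+\zeta)^{-1}$. So $b_\zeta$ tends to $4(\cdot,\cdot)_c-\dt^2a$, which has a negative direction.

Therefore $b_{\zeta_*}$ has a null vector $v_*\neq0$ for some $\zeta_*\in(-1,0)$. Choose $f(t_1)=v_*$. If $\hat u$ converged in the open unit disc, then $\zeta=\zeta_*$ and $v=v_*$ would give $\|v_*\|_\Omega=0$.
\end{proof}

For the error analysis we project all three unknowns together. On $\HH$ define the symmetric form
\[
\A\big((u,w,\varphi),(v,z,\mu)\big)=a_1(u,v)+(w,z)_1+\dual\varphi{\gamma v-\gamma^+z}+\dual\mu{\gamma u-\gamma^+w}.
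\]
For $\ub\in\HH$, let $\tilde\ub=(\tilde u,\tilde w,\tilde\varphi)\in\HH_h:=X_h\times Z_h\times\Xm$ be defined by $\A(\tilde\ub-\ub,\cdot)=0$ on $\HH_h$. This is a stationary BEM/FEM problem with $s=1$. The first two terms of $\A$ are coercive. The inf-sup condition for the multiplier holds uniformly, because $H^1(\R^d)\subset Z_h$. By Brezzi's theorem \cite{Bre} the discrete problem is uniformly stable, and
\begin{equation}\label{eq:cea}
\|\tilde\ub-\ub\|_\HH\le C\big(\dist(u,X_h)+\dist(\jump w,\Xp)+\dist(\varphi,\Xm)\big),
\end{equation}
with distances in $H^1(\Omega)$, $H^{1/2}(\Gamma)$ and $H^{-1/2}(\Gamma)$. Testing with $(v,0,0)$, and with $(0,z,0)$ for $z\in H^1(\R^d)$, gives
\begin{equation}\label{eq:ritz}
\|\tilde u-R_hu\|_{1,\Omega}\le C\|\tilde\varphi-\varphi\|_{-1/2}\le C\|\tilde w-w\|_1 .
\end{equation}

For the solution of \eqref{eq:weak} we set
\[
e=u^h-\tilde u,\qquad e^w=w^h-\Pi\tilde w,\qquad e^\varphi=\varphi^h-\Pi\tilde\varphi,
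\]
and $\|\ub\|_{(j)}=\|\ub\|_{C^{j+2}(\HH)}+\|(u,w)\|_{C^{j+3}(\LL)}$.

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:cfl}, $\ub\in C^{q+2}(\HH)$ and $(u,w)\in C^{q+3}(\LL)$. Let
\begin{align*}
\mathrm{Err}={}&\|(\tilde u-u,\tilde w-w)\|_{C^2(\LL)}+\sum_{j\le2}\|\partial_t^j\tilde w(0)\|_1+\dt^2\|\ub\|_{(1)}\\
&+\dT^{q+1}\big(\|\ub\|_{(q)}+\|\tilde\varphi\|_{C^{q+1}(L^2(\Gamma))}\big),
\end{align*}
where the second line is omitted if $\Pi=I$. Then for all $n$,
\begin{align*}
\|D^+e_n\|_\dt+\|De_n\|_\Omega+\|\nabla\bar e_n\|_\Omega+\|\nabla e_n^w\|&\le C(1+T)\,\mathrm{Err},\\
\|e_n\|_\Omega+\|e_n^w\|+\|(\J e^\varphi)_n\|_{-1/2}+\|(\J\psi^h-\Pi\jump{\tilde w})_n\|_{1/2}&\le C(1+T)^2\,\mathrm{Err}.
\end{align*}
\end{theorem}
\begin{proof}
Let $b(t)\in H^1(\R^d)$ be the Stein extension of $u(t)$ minus that of $u^+(t)$. It has trace $\beta_0$ and the same regularity as $(u,w)$. Put
\[
\hat p=D\tilde w+(D-\partial_t)b,\qquad\hat y=\partial_t^2w+\tilde w-w .
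\]
By \eqref{eq:weak} and the definition of $\tilde\ub$, for all $z\in Z_h$ and $\mu\in\Xm$,
\[
(\hat y,z)+(\nabla\tilde w,\nabla z)=\dual{\tilde\varphi}{\gamma^+z},\qquad\dual\mu{\gamma D\tilde u-\partial_t\beta_0-\gamma^+\hat p}=0 .
\]
Apply $\Pi$ and subtract from \eqref{eq:vol}, and compare the interior equations in the same way. We find that $e$, $e^\varphi$, $e^w$, $p^h-\Pi\hat p$ and $y^h-\Pi\hat y$ satisfy \eqref{eq:pert} with
\begin{align*}
g={}&(\partial_t^2-D^2)u-D^2(\tilde u-u)+c^2(\tilde u-u),\\
\eta={}&(I-\Pi)(\tilde\varphi-Q_h\gamma D\tilde u),\\
\rho=\I\Pi\hat y-\hat p={}&(\I\partial_t^2w-\partial_tw)+(\I-D)(\tilde w-w)\\
&-(D-\partial_t)(w+b)-\I(I-\Pi)\hat y,\\
\sigma=\I\Pi\hat p-\tilde w={}&(\I\partial_t\tilde w-\tilde w)+\I(D-\partial_t)(\tilde w+b)-\I(I-\Pi)\hat p .
\end{align*}
The first terms of $\rho$ and $\sigma$ are bounded by Lemma~\ref{lem:cons}. Here we use $\partial_tw(0)=0$ and $\partial_t^2w(0)=\Delta w(0)=0$. The terms containing $I-\Pi$ are bounded by \eqref{eq:approx} and \eqref{eq:star}. The remaining terms are bounded by Taylor's formula and \eqref{eq:star}. As $\ub\mapsto\tilde\ub$ is bounded in $\HH$, we obtain $R\le C(1+T)\,\mathrm{Err}$.

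Since $\partial_t^jw(0)=0$ for $j\le2$, \eqref{eq:ritz} and the choice of starting values give
\[
\|e_0\|_{1,\Omega}+\|D^+e_0\|_{1,\Omega}\le C\sum_{j\le2}\|\partial_t^j\tilde w(0)\|_1+C\dt^2\|\ub\|_{C^3(\HH)}\le C\,\mathrm{Err}.
\]
Now apply Theorem~\ref{thm:stab}. The last term of the second estimate is $\|\jump{e^w_n}\|_{1/2}$.
\end{proof}

Let us compare this with \cite[Theorem~3]{Ban}, so that $\Pi=I$. That theorem asks for at least eight time derivatives of the densities, whereas we use at most four derivatives of the solution. It measures the velocity by $\|D^+e_n\|_\Omega$. We bound this quantity whenever $\dt^2\lambda_h<4$, since
\begin{equation}\label{eq:onesided}
\|v\|_\Omega\le C(1-\dt^2\lambda_h/4)^{-1/2}\|v\|_\dt,\qquad v\in X_h .
\end{equation}
At equality in \eqref{eq:cfl} the centred difference takes its place.

To return to the projection $R_h$, use the stability of $\A$ and the orthogonality of $u-R_hu$:
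\[
\|\tilde\ub-(R_hu,w,\varphi)\|_\HH\le C\big(\|\gamma(u-R_hu)\|_{1/2}+\dist(\jump w,\Xp)+\dist(\varphi,\Xm)\big).
\]
A term in $\gamma(u-R_hu)$ also belongs in the bound of \cite{Ban}, where the boundary defect is formed with $u$ rather than $R_hu$. The point of Theorem~\ref{thm:conv} is that, apart from the initial values, only $L^2$ errors of the projection appear.

\section{Implementation}

On a block, write
\[
\varphi^h+\chi(u^h)=\varphi'+Q_h\gamma Du^h,\qquad\varphi'=\varphi^h-\Pi Q_h\gamma Du^h\in\mathcal P(\Xm).
\]
For given $\varphi'$, the first equation of \eqref{eq:scheme} is leapfrog with a first order absorbing boundary condition. Its matrix is the mass matrix plus a term in the boundary unknowns, and the stiffness matrix is never inverted. Eliminating $u^h$ leaves one system per block for $(\varphi',\psi^h)$, with at most $(q+1)(\dim\Xm+\dim\Xp)$ unknowns. Its matrix depends only on the length of the block. One leapfrog sweep over the block gives the right-hand side, and a second recovers $u^h$.

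For equal blocks of more than $q$ steps, $\J$ is block Toeplitz with a $(q+1)\times(q+1)$ generating function $\mathsf J(\zeta)$. The boundary weights are then the Taylor coefficients of $\widehat B(\mathsf J(\zeta)^{-1})$, as in Runge--Kutta CQ \cite{LO}. The choice $\dT\simeq\dt^{2/(q+1)}$ keeps the temporal error at $O(\dt^2)$ with $O(N^{2/(q+1)})$ blocks. For $q=3$, direct summation of the history thus takes $O(N)$ products with boundary matrices instead of $O(N^2)$. We have not tested the method numerically.

\section{Convergence rates and comparison with experiments}

From now on, constants may also depend on $T$, the solution, the polynomial degree and the shape regularity. They do not depend on $h$, $\dt$ or the blocks.

\begin{assumption}\label{ass:fe}
\begin{enumerate}
\item[(i)] $\Omega$ is a finite union of Lipschitz polytopes, and $X_h$ consists of Lagrange elements of degree $r\ge1$ on a shape-regular simplicial mesh of width at most $h$.
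\item[(ii)] $\Xp$ and $\Xm$ consist of continuous elements of degree $r$ and discontinuous elements of degree $r-1$ on a shape-regular mesh of $\Gamma$. Its elements have diameter at most $h$ and, if $\Pi\ne I$, at least $h^2$.
\item[(iii)] With $\kappa=I$ in $\Omega^+$, the solution of $-\div(\kappa\nabla g)+g=F$ in $\R^d$ satisfies $\|g\|_{H^2(\Omega)}+\|g\|_{H^2(\Omega^+)}\le C\|F\|$.
\item[(iv)] $u(0)$, $\partial_tu(0)$ and $f(t)$ vanish outside a fixed compact set $K_0\subset\Omega$.
\end{enumerate}
\end{assumption}

Condition (iii) holds for every shape of $\Omega$ if the extended $\kappa$ is Lipschitz continuous. The speed $c$ may be discontinuous. The L-shaped example of \cite{Ban} is of this kind.

\begin{theorem}\label{thm:rate}
Let Assumption~\ref{ass:fe} and \eqref{eq:cfl} hold, and let $u\in C^{q+4}(H^{r+1}(\Omega))$ and $u^+\in C^{q+4}(H^{r+1}(\Omega^+))$. Then for small $h$ and all $n$,
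\begin{multline*}
\|D^+e_n\|_\dt+\|De_n\|_\Omega+\|\nabla\bar e_n\|_\Omega+\|u_n^h-u(t_n)\|_\Omega+\|w_n^h-u^+(t_n)\|_{\Omega^+}\\
\le C\big(h^{r+1}+\dt^2+\dT^{q+1}\big).
\end{multline*}
\end{theorem}
\begin{proof}
\emph{Step 1: projection errors.} By \eqref{eq:cea} and standard approximation \cite{SS}, $\|\tilde\ub-\ub\|_{C^{q+4}(\HH)}\le Ch^r$. If $\Pi\neq I$, the inverse inequality $\|\mu\|_\Gamma\le Ch^{-1}\|\mu\|_{-1/2}$ holds on $\Xm$ by (ii) and \cite{GHS}. Applied to $\tilde\varphi-Q_h\varphi$, it shows that $\tilde\varphi$ is bounded in $C^{q+1}(L^2(\Gamma))$.

For $g$ as in (iii), the triple $\mathbf g=(g|_\Omega,\,g1_{\Omega^+},\,-\partial_\nu^+g)$ satisfies
\[
\A(\mathbf g,(v,z,\mu))=(F,v)_\Omega+(F,z)_{\Omega^+},\qquad\|\tilde{\mathbf g}-\mathbf g\|_\HH\le Ch\|F\|.
\]
Galerkin orthogonality therefore gives
\begin{equation}\label{eq:dual}
\|\tilde u-u\|_\Omega+\|\tilde w-w\|_{\Omega^+}\le Ch^{r+1},
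\end{equation}
and the same for time derivatives up to order $q+4$.

It remains to consider $\epsilon=\tilde w1_\Omega$, the part of $\tilde w-w$ inside $\Omega$. We use Ne\v cas's theorem \cite[Theorem~4.24]{McL}: if $g\in H^1(\Omega)$, $\Delta g\in L^2(\Omega)$ and $\partial_\nu g=0$, then $\|\gamma g\|_{H^1(\Gamma)}\le C(\|g\|_{1,\Omega}+\|\Delta g\|_\Omega)$. Extend such a $g$ by zero. By \eqref{eq:cea}, the triple $\mathbf g=(0,g,0)$ satisfies
\begin{equation}\label{eq:necas}
\|\tilde{\mathbf g}-\mathbf g\|_\HH\le Ch^{1/2}\big(\|g\|_{1,\Omega}+\|\Delta g\|_\Omega\big).
\end{equation}
Duality with the Neumann problem for $1-\Delta$ in $\Omega$ now gives
\[
\|\epsilon\|_{C^{q+4}(L^2)}\le Ch^{r+1/2}.
\]

\emph{Step 2: initial values.} Let $j\le q+3$. By \eqref{eq:strong} and (iv), $\partial_t^j\ub(0)=(\phi,0,0)$ with $\phi$ supported in $K_0$. Let $(\phi_h,z_h,\mu_h)$ be the projection of this triple; then $(\phi_h,z_h)\in\VV$. Take a smooth function $\omega$ that equals one on $\Gamma$ and vanishes near $K_0$. For small $h$, the union $S$ of the elements that meet the support of $\omega$ is disjoint from $K_0$.

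Let $I_h$ be nodal interpolation and $v=I_h(\omega^2\phi_h)$. Then $\gamma v=\gamma\phi_h$, so testing with $(v,z_h,0)$ gives $\|z_h\|_1^2=-a_1(\phi_h,v)$. On each element $K$ of diameter $h_K$ we have the superapproximation estimate \cite[Theorem~2.1]{DGS}
\[
\|v-\omega^2\phi_h\|_{1,K}\le Ch_K\big(\|\omega\nabla\phi_h\|_K+\|\phi_h\|_K\big).
\]
Together with $h_K\|\phi_h\|_{1,K}\le C\|\phi_h\|_K$, this yields
\[
\|z_h\|_1^2+C^{-1}\|\omega\nabla\phi_h\|_\Omega^2\le C\|\phi_h\|_S\big(\|\omega\nabla\phi_h\|_\Omega+\|\phi_h\|_S\big).
\]
Hence $\|z_h\|_1\le C\|\phi_h-\phi\|_\Omega$, and by \eqref{eq:dual},
\begin{equation}\label{eq:init}
\|\partial_t^j\tilde w(0)\|_1\le Ch^{r+1},\qquad j\le q+3 .
\end{equation}

\emph{Step 3: removing $\epsilon$.} Call a quantity \emph{small} if it is bounded by the right-hand side of the theorem. By Steps 1 and 2, all defects in the proof of Theorem~\ref{thm:conv} are small, except for the term $(\I-D)\epsilon$ in $\rho$.

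Write $\epsilon-\partial_t^2\epsilon=F+F_0$, where $F_0$ is the Taylor polynomial of degree $q+1$ at $t=0$. Then $\|F\|_{C^{q+2}(L^2)}\le Ch^{r+1/2}$, and $F_0$ is small by \eqref{eq:init}. We have
\[
(\I-D)\epsilon=\I\Pi F+\big[\I F_0+\I(I-\Pi)F+(\I\partial_t^2\epsilon-\partial_t\epsilon)+(\partial_t-D)\epsilon\big].
\]
The bracket is small in $|\cdot|_*$ by \eqref{eq:star}, \eqref{eq:approx}, Lemma~\ref{lem:cons} and \eqref{eq:init}.

Let $w^*$ solve $\partial_t^2w^*-\Delta w^*=F$ in $\Omega$ with zero Neumann and initial data. Extend it by zero and put $\ub^*=(0,w^*,0)$. Since $F$ vanishes to order $q+1$ at $t=0$, the energy estimate applies to $\partial_t^jw^*$ for $j\le q+2$. It gives $\|\ub^*\|_{(q)}+\|\Delta w^*\|_{C^{q+1}(L^2(\Omega))}\le Ch^{r+1/2}$. By \eqref{eq:necas},
\begin{equation}\label{eq:ghost}
\|\tilde\ub^*-\ub^*\|_{C^{q+1}(\HH)}\le Ch^{r+1}.
\end{equation}

The triple $\ub^*$ satisfies \eqref{eq:weak} with zero data and with $\partial_t^2w^*-F$ in place of $\partial_t^2w$. Repeat the proof of Theorem~\ref{thm:conv} for $\ub^*$ and the zero discrete solution, with $b=0$ and $\hat y=\partial_t^2w^*-F+\tilde w^*-w^*$. By \eqref{eq:ghost} and the inverse inequality, the starting errors and all defects are small, except for an extra term $-\I\Pi F$ in $\rho$.

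Adding the two error systems cancels $\I\Pi F$. By Theorem~\ref{thm:stab}, $e-\tilde u^*$ and $e^w-\Pi\tilde w^*$ are small. By \eqref{eq:ghost}, so are $\tilde u^*$ in $C^1(H^1(\Omega))$ and the restriction of $\tilde w^*$ to $\Omega^+$. The theorem follows with \eqref{eq:dual} and \eqref{eq:approx}.
\end{proof}

The exponent $r+1$ is that of best approximation in $L^2$. The exponent $q+1$ is also optimal. Indeed, $w^h$ is a polynomial of degree $q$ on each block. Suppose a block has $m\ge q+2$ steps and lies near a time at which $\partial_t^{q+1}u^+\neq0$. A divided difference of order $q+1$ then shows that the error on this block is at least $C^{-1}(m\dt)^{q+1}$.

For $r=1$ and $\Pi=I$, Theorem~\ref{thm:rate} gives order two for the unchanged scheme of \cite{Ban}. The change of projection is necessary.

\begin{proposition}\label{prop:lower}
Let $\Omega=(0,1)^2$, $c=1$, $\kappa=I$, $r=1$, $\Pi=I$ and $T\ge1$. There are a smooth solution and a quasi-uniform family of meshes, with the induced boundary meshes, such that under \eqref{eq:cfl} the error $e'=u^h-R_hu$ satisfies
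\[
\max_n\|\nabla\bar e'_n\|_\Omega\ge C^{-1}h^{3/2}\qquad\text{for small }h .
\]
\end{proposition}
\begin{proof}
Take $f=0$, $\beta_0=\beta_1=0$ and $u(0)=0$. Let $v_0=\partial_tu(0)$ be smooth, non-negative, non-zero and supported in $\Omega\cap\{|x|<\frac14\}$. Then $u$ and $u^+$ form one free wave. For $\frac14<t<\frac34$ it vanishes near the three corners other than the origin, and Poisson's formula gives
\[
\partial_2u(0,t)=-\frac1{2\pi}\int\frac{y_2\,v_0(y)}{(t^2-|y|^2)^{3/2}}\,dy<0 .
\]

Let $h=1/(3L)$ with $L\in\mathbb N$. Divide $[0,1]$ into $2L$ intervals, of lengths $h,2h,h,2h,\dots$ in $x_1$ and of equal lengths in $x_2$, and cut the rectangles into triangles. Let $v\in X_h$ equal $(-1)^{i+j}$ at the boundary node with indices $(i,j)$, and zero at the interior nodes. Then $\|v\|_\Omega\le Ch^{1/2}$ and $\|\nabla v\|_\Omega\le Ch^{-1/2}$. Moreover $v$ has mean zero on each boundary edge, so $\dual{\varphi_n^h}{\gamma v}=0$.

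An edge of length $h_e$ on which $v$ rises or falls contributes $\pm\frac16h_e^2\varphi'+O(h^3)$ to $\dual\varphi{\gamma v}$, where $\varphi'$ is the derivative along the edge. On the vertical sides, neighbouring edges cancel up to $O(h^3)$. On the horizontal sides, each pair gives $\frac12h^2\partial_1\varphi+O(h^3)$. Since $\varphi=-\partial_\nu u$, for $\frac14<t<\frac34$ we obtain
\[
\dual{\varphi(t)}{\gamma v}=-\tfrac h6\,\partial_2u(0,t)+O(h^2).
\]

By the interior equations and the definition of $R_h$,
\[
(D^2e_n',v)_\Omega+a(e'_n,v)=\dual{\varphi(t_n)}{\gamma v}+(\partial_t^2u-D^2R_hu+R_hu-u,v)_\Omega .
\]
Condition \eqref{eq:cfl} implies $\dt\le Ch$, so the last term is $O(h^{3/2})$. Average the equations for $n$ and $n+1$, multiply by $\dt$, and sum over $t_n\in[\frac13,\frac23]$. The first term telescopes, because $\frac\dt2(D^2e'_n+D^2e'_{n+1})=De'_{n+1}-De'_n$. Theorem~\ref{thm:rate} gives $\|De'_n\|_\Omega\le Ch$, so this term is also $O(h^{3/2})$. Hence
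\[
C^{-1}h\le Ch^{-1/2}\max_n\|\nabla\bar e'_n\|_\Omega+Ch^{3/2}.\qedhere
\]
\end{proof}

The first experiment of \cite{Ban} uses polygons that approximate a disc, and compares $u^h$ with the interpolant. With equally spaced boundary nodes, the coupling causes no loss of order in this comparison.

\begin{proposition}\label{prop:disc}
Let $d=2$, $c=1$, $\kappa=I$, $r=1$, $\Pi=I$ and $\beta_0=\beta_1=0$, and let $u$ and $u^+$ form one smooth wave on $\R^2$. Let $\Omega$ be a regular polygon inscribed in a fixed circle, whose sides are edges of the triangulation and form the boundary mesh. Under Assumption~\ref{ass:fe} and \eqref{eq:cfl}, for small $h$ the error $e''=u^h-I_hu$ satisfies
\[
\|D^+e_n''\|_\dt+\|De_n''\|_\Omega+\|\nabla\bar e_n''\|_\Omega\le C\big(h^2+\dt^2+\max_t\|R_hu-I_hu\|_{1,\Omega}\big),
\]
with $C$ independent of the number $L$ of sides.
\end{proposition}
\begin{proof}
The polygons are uniformly Lipschitz, and the problem in (iii) does not depend on them. The boundary approximation estimates are uniform too: use traces of volume interpolants, and $\nu\cdot Q_h\gamma\nabla g$ for normal derivatives. So Theorem~\ref{thm:rate} and \eqref{eq:dual} hold uniformly in $L$. It remains to show, at a fixed time, that
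\[
\|\tilde u-I_hu\|_{1,\Omega}\le C\big(\|R_hu-I_hu\|_{1,\Omega}+h^2\big).
\]

Put $\epsilon_0=\gamma(I_hu-u)$, $\epsilon_1=Q_h\varphi-\varphi$ and $z^*=\mathcal S(1)\epsilon_1+\mathcal D(1)\epsilon_0$. Then $\ub^I=(I_hu,\,w+z^*,\,Q_h\varphi)$ belongs to $\HH_h$. By \eqref{eq:green}, for $(v,z,\mu)\in\HH_h$,
\begin{multline*}
\A(\ub^I-\tilde\ub,(v,z,\mu))=a_1(I_hu-R_hu,v)\\
+\dual{\epsilon_1}{\gamma v}-\dual{\partial_\nu^-z^*}{\jump z}+\dual\mu{\epsilon_0-\gamma^+z^*}.
\end{multline*}
By the stability of $\A$, it suffices to bound the second line by $Ch^2\|(v,z,\mu)\|_\HH$.

We have $\|\epsilon_0\|_\Gamma+\|\epsilon_1\|_{H^{-1}(\Gamma)}\le Ch^2\|u\|_{C^2}$, with the norm of $u$ taken on the disc. The operator $\widehat B(1)$ is bounded from $H^{-1}(\Gamma)\times L^2(\Gamma)$ to $L^2(\Gamma)\times H^{-1}(\Gamma)$, with a norm controlled by the Lipschitz character \cite{Ver,Cos}. So the second line is at most
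\begin{equation}\label{eq:poly}
Ch^2\|u\|_{C^2}\big(\|\gamma v\|_{H^1(\Gamma)}+\|\jump z\|_{H^1(\Gamma)}+\|\mu\|_\Gamma\big).
\end{equation}

Expand $u=\sum_ju^{(j)}$ in angular Fourier modes. Then $\sum_j(1+|j|)\|u^{(j)}\|_{C^2}\le C\|u\|_{C^5}$, and the second line is linear in $u$. For $u=u^{(j)}$, the rotation by $2\pi/L$ multiplies $\epsilon_0$, $\epsilon_1$ and $z^*$ by $e^{2\pi\mathrm ij/L}$. We may therefore replace $\gamma v$, $\jump z$ and $\mu$ by their components with the same symmetry. This does not increase their $H^{\pm1/2}$ norms, defined by Fourier series in arc length.

These components have nodal or edge values proportional to $e^{2\pi\mathrm ijl/L}$, $l=1,\dots,L$. A piecewise linear function of this form has $H^1$ norm at most $C(1+|j|)$ times its $L^2$ norm. A piecewise constant one satisfies $\|\mu\|_\Gamma\le C(1+|j|)\|\mu\|_{-1/2}$. To see this, test it with the arc length exponential of frequency $j'\equiv j\pmod L$, $|j'|\le L/2$. Inserting these bounds in \eqref{eq:poly} and summing over $j$ completes the proof.
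\end{proof}

The order two reported in \cite{Ban} is thus what one should see when the boundary nodes are equally spaced and the interior mesh is itself superclose, that is, $\|R_hu-I_hu\|_{1,\Omega}=O(h^2)$. One difference remains. That experiment uses the one-sided velocity at $\dt^2\lambda_h=4$. We control the centred velocity there, and the one-sided velocity for smaller steps by \eqref{eq:onesided}. We have also proved the necessity of \eqref{eq:cfl} only for $\Pi=I$.

\end{document}
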